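\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\eq}{e^{\rm qu}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantum Query Complexity of Approximating Functions with Dominating Mixed Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of functions with dominating mixed smoothness from $n$ quantum queries to their values. We find the exact order of the minimal error for a range of Besov spaces, including the mixed H\"older spaces. For the Sobolev spaces $S^t_pH$ and the error in $L_q$, $q\le p$, we find it up to a power of $\log\log n$. The error behaves like the entropy number of index $n\log n$. In particular, for $L_2$-approximation in Korobov spaces, quantum algorithms using function values have a better order than all classical algorithms using arbitrary linear functionals.
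\end{abstract}

\section{Introduction}\label{sec-intro}

The quantum setting of information-based complexity goes back to Novak \cite{No2} and Heinrich \cite{He1}. Let $X$ be a Banach space of real continuous functions on the torus $\T=[0,1)^d$. A \emph{query} is specified by points $x_1,\dots,x_{N_1}\in\T$ and an arbitrary map ${\rm enc}:\re\to\zz/N_2\zz$. It assigns to $f\in X$ the unitary operator
\[
Q_f\,|i,y,z\rangle:=|i,\ y+{\rm enc}(f(x_i)),\ z\rangle
\]
on $\mathbb C^{N_1}\otimes\mathbb C^{N_2}\otimes\mathbb C^{N_3}$. An \emph{algorithm with $n$ queries} prepares the state $U_nQ_fU_{n-1}\cdots U_1Q_fU_0|0\rangle$, where the unitaries $U_j$ do not depend on $f$. It measures this state in the standard basis and maps the outcome to a function $A(f)\in L_q(\T)$. The $n$th minimal query error is
\[
\eq_n(id:X\to L_q):=\inf\Big\{\varepsilon>0:\ \exists A\ \ \forall\, \|f\|_X\le1:\ \ \Prob\big(\|f-A(f)\|_q\le\varepsilon\big)\ge\tfrac34\Big\},
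\]
where $A$ runs through all algorithms with $n$ queries. Allowing intermediate measurements and a different query in each stage changes $n$ by at most a factor $2$, see \cite{He1}.

For isotropic smoothness these quantities are well understood. Integration was treated in \cite{No2,He1,He2}, and the embeddings $W^r_p\to L_q$ by Heinrich \cite{He3,He4}. He showed that quantum algorithms improve the classical rate if $p<q$, and that they do not improve the rate $n^{-r/d}$ if $q\le p$.

Quantum approximation of functions with dominating mixed smoothness was taken up by Novak, Sloan and Wo\'zniakowski \cite{NSW}, who studied tractability in weighted Korobov spaces. To our knowledge the order of $\eq_n$ for such spaces has remained open. As usual in this theory, the question is the power of the logarithm. Consider the basic case of the Korobov space $S^t_2H(\T)$, $t>1/2$. The univariate lower bound from \cite{He4} and the optimal classical sampling algorithms of Krieg \cite{Kr} and of Dolbeault, Krieg and Ullrich \cite{DKU} give
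\begin{equation}\label{old}
n^{-t}\ \lesssim\ \eq_n(id:S^t_2H\to L_2)\ \lesssim\ n^{-t}(\log n)^{(d-1)t}.
\end{equation}
The right-hand side is the order of the approximation numbers, see \cite{DTU}. No classical algorithm has a better order, even if it is randomized, adaptive and allowed to use arbitrary linear functionals, see Novak \cite{No1}. In view of the isotropic case one might expect the upper bound in \eqref{old} to be sharp.

We show that it is not: the correct exponent of the logarithm is $(d-2)t$. The reason is that the plane carries $2^{\mu2^{\mu-1}}$ binary nets with $2^\mu$ points. They are parametrized by independent bits, and changing one bit changes the sum of $f$ over the net by one mixed difference of $f$. We evaluate this sum on the superposition of all nets. This costs $O(2^\mu)$ queries and gives information on $\mu2^{\mu-1}$ Haar coefficients at once.

Several ingredients come from earlier work. The parametrization of nets by signs is due to Bilyk and Feldheim \cite{BF}, who related it to Temlyakov's Riesz product \cite{Te}. Reading many differences from one phase state is the idea behind the algorithms of Bernstein and Vazirani \cite{BV} and Jordan \cite{Jo}, see also \cite{CHJ}. The repeated approximation of the residual is a standard device for randomized algorithms \cite{WW,Kr}. Our lower bound uses the dimension count of Farhi, Goldstone, Gutmann and Sipser \cite{FGGS}; entropy arguments for quantum approximation appear in \cite{He3}.

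Here is the plan of the paper. The theorems are stated and commented on in Section \ref{sec-main}. Section \ref{sec-pro} contains two general facts about quantum algorithms, and Section \ref{sec-fun} collects what we need about the function spaces. The main work is done in Section \ref{sec-haar}, where we estimate Haar coefficients by quantum queries. The theorems are deduced in Section \ref{sec-proof}.

\subsection*{Notation}

We put $\N_0=\N\cup\{0\}$ and $a_+=\max(a,0)$. For $s\in\zz^d$ we write $|s|=|s_1|+\dots+|s_d|$. The norm of $L_q=L_q(\T)$ is $\|\cdot\|_q$, and $\chi_B$ is the indicator of a set or an event $B$. For a random variable $Y$ we write $[Y]_P=(\E|Y|^P)^{1/P}$. Logarithms have base $2$. The relation $a\lesssim b$ means $a\le Cb$ with a constant depending only on the fixed parameters, such as $d,t,p,q,\theta$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{The main results}\label{sec-main}

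Throughout we assume $d\ge2$ and $t>1/p$. Then the Besov spaces $S^t_{p,\theta}B$ and the Sobolev spaces $S^t_pH$ on $\T$ are compactly embedded into $C(\T)$, so that queries are well defined. The definitions of the spaces are recalled in Section \ref{sec-fun}.

\begin{theorem}\label{main1}
Let $2<p,\theta\le\infty$, $1\le q<p$ and $t>1/p$. Then
\[
\eq_n(id:S^t_{p,\theta}B\to L_q)\ \asymp\ n^{-t}(\log n)^{(d-2)t+(d-1)(\frac12-\frac1\theta)},\qquad n\ge4.
\]
\end{theorem}

The choice $p=\theta=\infty$ gives the H\"older--Zygmund spaces of mixed smoothness and all $q<\infty$. For Sobolev spaces we have the following.

\begin{theorem}\label{main2}
Let $1<p<\infty$, $1\le q\le p$ and $t>1/p$. Then, for $n\ge4$,
\[
n^{-t}(\log n)^{(d-2)t}\ \lesssim\ \eq_n(id:S^t_pH\to L_q)\ \lesssim\ n^{-t}(\log n)^{(d-2)t}(\log\log n)^t .
\]
\end{theorem}

\begin{remark}\rm
(i) The entropy numbers of these embeddings satisfy $e_k\asymp k^{-t}(\log k)^{(d-1)(t+1/2-1/\theta)}$, with $\theta=2$ for Sobolev spaces, see \cite[Chapter 6]{DTU}. Thus Theorem \ref{main1} says that
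\[
\eq_n\ \asymp\ e_{\lceil n\log n\rceil},
\]
and Theorem \ref{main2} gives the same relation up to the factor $(\log\log n)^t$.\\
(ii) For $p=q=2$ the quantum error is smaller than the classical order in \eqref{old} by a factor of at least $c(\log n/\log\log n)^t$. For $d=2$ the power of $\log n$ disappears altogether.
\end{remark}

\begin{remark}\rm
Theorem \ref{main2} determines the power of $\log n$, but not the exact order: we do not know whether the factor $(\log\log n)^t$ can be removed. The case $p<q$ is not treated here. Our results concern the number of queries, and we make no claim about the number of gates.
\end{remark}

\section{Quantum algorithms - Properties}\label{sec-pro}

It is convenient to describe algorithms with the help of classical random numbers and intermediate measurements. The first lemma justifies this.

\begin{lemma}\label{hybrid}
Consider a procedure with finitely many possible outputs which accesses $f$ only through at most $n$ applications of one fixed query $Q_f$. It may use classical random variables independent of $f$, finitely many finite-dimensional registers and finitely many intermediate measurements, and later steps may depend on earlier results. Then there is an algorithm with $n$ queries, as defined in Section \ref{sec-intro}, which has the same output distribution for every $f$.
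\end{lemma}

\begin{proof}
Fix the values of the random variables. By the principle of deferred measurement the procedure becomes an algorithm with $n$ queries. There are only finitely many operators $Q_f$ and finitely many outputs. Hence the behaviour of this algorithm is described by a vector of probabilities in a fixed finite-dimensional space. The mean of this vector over the random variables is a finite convex combination of its values. Such a combination is realized by preparing one more register, which controls the unitaries $U_j$.
\end{proof}

The inverse of $Q_f$ is obtained by conjugating $Q_f$ with $y\mapsto-y$. Therefore two queries suffice to multiply a basis state by any phase depending on that state and on ${\rm enc}(f(x_i))$.

The second lemma is a version of the argument in \cite{FGGS}.

\begin{lemma}\label{count}
Let $\Gamma$ be a finite set of functions with mutual distances larger than $2\varepsilon$ in $L_q$. Suppose that $\T$ is partitioned into cells $C$ such that there are at most $W$ different pairs $(C,f|_C)$ with $f\in\Gamma$. If an algorithm $A$ with $n$ queries satisfies $\Prob(\|f-A(f)\|_q\le\varepsilon)\ge3/4$ for all $f\in\Gamma$, then $\#\Gamma\le\frac43W^n$.
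\end{lemma}

\begin{proof}
Grouping the points $x_i$ by cells, we can write $Q_f=\sum_C Q_{(C,f|_C)}$, where each summand depends only on the indicated pair. So the final states $\psi_f$, $f\in\Gamma$, lie in a subspace of dimension at most $W^n$. Let $\Pi$ be the orthogonal projection onto it. Let $\Pi_f$ be the projection onto the span of those basis vectors whose output is within $\varepsilon$ of $f$. The $\Pi_f$ are mutually orthogonal, and hence
\[
\tfrac34\,\#\Gamma\le\sum_{f\in\Gamma}\langle\psi_f,\Pi_f\psi_f\rangle\le\sum_{f\in\Gamma}{\rm tr}(\Pi_f\Pi)\le{\rm tr}\,\Pi\le W^n.\qedhere
\]
\end{proof}

\section{Function spaces of dominating mixed smoothness}\label{sec-fun}

\subsection{Definition}

Fix an even smooth function $\varphi_0$ which equals $1$ on $[-1,1]$ and vanishes outside $[-3/2,3/2]$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\in\N$, and
\[
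\delta_sf(x):=\sum_{k\in\zz^d}\varphi_{s_1}(k_1)\cdots\varphi_{s_d}(k_d)\,\hat f(k)\,e^{2\pi i\,k\cdot x},\qquad s\in\N_0^d.
\]

\begin{definition}\rm
The spaces $S^t_{p,\theta}B$, $1\le p,\theta\le\infty$, and $S^t_pH$, $1<p<\infty$, consist of the real functions $f\in L_p$ for which
\[
\|f\|_{S^t_{p,\theta}B}:=\Big(\sum_s2^{t|s|\theta}\|\delta_sf\|_p^\theta\Big)^{1/\theta}
\quad\text{and}\quad
\|f\|_{S^t_pH}:=\Big\|\Big(\sum_s2^{2t|s|}|\delta_sf|^2\Big)^{1/2}\Big\|_p,
\]
respectively, are finite. For $\theta=\infty$ the first sum is replaced by a supremum.
\end{definition}

Let $\cm$ be the composition of the Hardy--Littlewood maximal operators in the $d$ variables. The mean of $|g|$ over any box containing $x$ is at most $\cm g(x)$. We use three standard facts, see \cite{DTU,ST}.
\begin{enumerate}
\item[(a)] (Littlewood--Paley) $\|g\|_q\asymp\|(\sum_s|\delta_sg|^2)^{1/2}\|_q$ for $1<q<\infty$.
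\item[(b)] (Fefferman--Stein) $\cm$ is bounded on $L_v(\ell_w)$ for $1<v,w<\infty$.
\item[(c)] If $e\subset\{1,\dots,d\}$ and $\partial^e=\prod_{i\in e}\partial_i$, then $|\partial^e\delta_sg|\lesssim\big(\prod_{i\in e}2^{s_i}\big)\cm(\delta_sg)$.
\end{enumerate}
For $k\in\N_0$ we abbreviate
\[
G_k(g;v,w):=\Big\|\Big(\sum_{|s|=k}|\delta_sg|^w\Big)^{1/w}\Big\|_v .
\]

\subsection{Haar coefficients and random differences}

A \emph{box of type} $\nu\in\N_0^d$ is a product $B=I_1\times\dots\times I_d$. Here $I_i$ is a dyadic interval of length $2^{1-\nu_i}$ if $\nu_i\ge1$, and $I_i=[0,1)$ if $\nu_i=0$. The type is regarded as part of $B$. The Haar function $h_B$ is a tensor product. Its $i$th factor is the constant $1$ if $\nu_i=0$. If $\nu_i\ge1$, it is $1$ on the left half of $I_i$, $-1$ on the right half and $0$ elsewhere. Put $c_B(g)=|B|^{-1}\int gh_B$.

Let $\cb_l$ be the set of boxes whose type satisfies $|\nu|=l$. Such boxes have volume at least $2^{-l}$, and there are at most $(l+1)^{d-1}$ types. For a family $\alpha=(\alpha_B)_{B\in\cb_l}$ we set
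\[
\|\alpha\|_{l;v,w}:=\Big\|\Big(\sum_{B\in\cb_l}|\alpha_B|^w\chi_B\Big)^{1/w}\Big\|_v .
\]
For $1<q<\infty$ the expansion $g=\sum_Bc_B(g)h_B$ converges unconditionally in $L_q$, and Paley's inequality for the tensor Haar system gives
\begin{equation}\label{paley}
\Big\|\sum_{B\in\cb_l}\alpha_Bh_B\Big\|_q\lesssim\|\alpha\|_{l;q,2}.
\end{equation}
Now let the $\alpha_B$ be random, with arbitrary dependence, and let $P=\max(q,2)$. Combining \eqref{paley} with Fubini's theorem and the inequalities of Jensen and Minkowski, we get
\begin{equation}\label{paley2}
\E\,\Big\|\sum_{B\in\cb_l}\alpha_Bh_B\Big\|_q\lesssim\big\|([\alpha_B]_P)_B\big\|_{l;q,2}.
\end{equation}

We call $B$ \emph{planar} if $\nu_1,\nu_2\ge1$. The number of non-planar boxes in $\cb_l$ is $\lesssim2^l(l+1)^{d-2}$.

\begin{definition}\label{def-Z}\rm
Let $B$ be a box of type $\nu$. If $\nu_i\ge1$, choose $a_i^0$ and $a_i^1$ uniformly in the left and the right half of $I_i$. If $\nu_i=0$, choose one uniform point $a_i^0\in[0,1)$. All free binary digits of these points are independent, with one exception: if $B$ is planar and $i\in\{1,2\}$, then $a_i^0$ and $a_i^1$ share all digits after place $\nu_1+\nu_2-1$. We define $Z_B(g)$ to be the arithmetic mean of $h_B(a)g(a)$ over all corners $a=(a_1^{\omega_1},\dots,a_d^{\omega_d})$.
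\end{definition}

So $Z_B(g)$ is a normalized random mixed difference. Each corner is uniformly distributed in the corresponding part of $B$. Hence
\[
\E\,Z_B(g)=c_B(g).
\]
For a fixed $u\in(1,2)$ we put
\[
\sigma_B(g):=[Z_B(g)]_u,\qquad\sigma_{B,k}(g):=\sum_{|s|=k}\sigma_B(\delta_sg).
\]
Since $\sigma_B$ is a continuous seminorm on $L_u$, we have $|c_B(g)|\le\sigma_B(g)\le\sum_k\sigma_{B,k}(g)$.

\begin{lemma}\label{layers}
Let $u<v,w<\infty$. Then, for all $k,l\in\N_0$,
\[
\big\|(\sigma_{B,k}(g))_B\big\|_{l;v,w}\lesssim(1+|l-k|)^d\,2^{-(l-k)_+}\,G_k(g;v,w).
\]
\end{lemma}

\begin{proof}
Let $B$ have type $\nu$, let $s\in\N_0^d$, and put $z=s-\nu$, $e=\{i:z_i<0\}$ and $z^-=\sum_{i\in e}|z_i|$. In the directions $i\in e$ we write the differences in $Z_B(\delta_sg)$ as integrals of derivatives and enlarge the domains of integration to $I_i$. In the other directions we use the triangle inequality and the uniform distribution of the corners. By H\"older's inequality and (c) this gives, for every $x\in B$,
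\[
\sigma_B(\delta_sg)\lesssim\prod_{i\in e}2^{-\nu_i}\Big(\frac1{|B|}\int_B|\partial^e\delta_sg|^u\Big)^{1/u}\lesssim2^{-z^-}\Big(\cm\big((\cm\delta_sg)^u\big)(x)\Big)^{1/u}.
\]
For fixed $z$ the map $\nu\mapsto\nu+z$ is injective. We apply Minkowski's inequality with respect to $z$, and then (b) twice. This bounds the norm in question by a constant times
\[
G_k(g;v,w)\sum_{z_1+\dots+z_d=k-l}2^{-z^-}.
\]
In this sum $z^-\ge(l-k)_+$. The number of terms with $z^-=j$ is $\lesssim(1+j+|l-k|)^d$, because $|z|=2j+k-l$ for them. Summation over $j$ proves the lemma.
\end{proof}

\section{Quantum estimation of Haar coefficients}\label{sec-haar}

\subsection{Some preparations}

Let $K$ be the unit ball of one of the spaces in Theorems \ref{main1} and \ref{main2}. It is bounded and equicontinuous. Hence, given $\zeta>0$, we can choose a fine grid and a rounding map with finite range such that the following holds. If $\bar f(x)$ is the rounded value of $f$ at a grid point nearest to $x$, then
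\begin{equation}\label{round}
\sup_x|f(x)-\bar f(x)|\le\zeta\qquad\text{for all }f\in K.
\end{equation}
The grid and the rounding map define the only query that we use. In this section $f_*\in K$ is a known function, and
\[
g:=f-f_*,\qquad\bar g:=\bar f-f_* .
\]
One query gives a value of $\bar g$. Two queries produce the phase $e^{i\lambda\bar g(x)}$, also if $x$ depends on a finite register in superposition.

Next we describe the nets, cf.\ \cite{BF}. Let $\mu\in\N$. We identify $x\in\{0,1\}^\mu$ with the number $\sum_jx_j2^{-j}$. Let $\crr_\mu$ be the set of dyadic rectangles of area $2^{1-\mu}$ in $[0,1)^2$. Such a rectangle has \emph{shape} $j\in\{1,\dots,\mu\}$ if it is given by prescribing the digits $(x_1,\dots,x_{j-1};\,y_1,\dots,y_{\mu-j})$. Its type is then $(j,\mu+1-j)$, and its Haar function equals $(-1)^{x_j+y_{\mu+1-j}}$ on it.

For a map $b:\crr_\mu\to\{0,1\}$ let $\cn(b)$ be the set of all $(x,y)\in\{0,1\}^\mu\times\{0,1\}^\mu$ such that
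\begin{equation}\label{net}
x_j+y_{\mu+1-j}\equiv b(x_1,\dots,x_{j-1};\,y_1,\dots,y_{\mu-j})\pmod 2,\qquad j=1,\dots,\mu.
\end{equation}

\begin{lemma}\label{switch}
\begin{enumerate}
\item[\rm(i)] For each $y$ there is exactly one $x$ with $(x,y)\in\cn(b)$.
\item[\rm(ii)] Let $R=I\times I'\in\crr_\mu$. There are points $x^0,x^1$ in the left and right half of $I$ and points $y^0,y^1$ in the left and right half of $I'$, depending on $b$ but not on $b(R)$, such that
\[
\cn(b)\cap R=\big\{(x^\alpha,y^\beta):\ \alpha+\beta\equiv b(R)\pmod 2\big\}.
\]
The set $\cn(b)\setminus R$ does not depend on $b(R)$.
\item[\rm(iii)] If $b$ is uniformly distributed, then $x^0,x^1,y^0,y^1$ are independent. Each is uniformly distributed among the multiples of $2^{-\mu}$ in its half interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y$, the equations \eqref{net} determine $x_1,\dots,x_\mu$ one after the other. This proves (i).

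Let $R$ have shape $i$, and consider a point of $R$. The digits $x_1,\dots,x_{i-1}$ and $y_1,\dots,y_{\mu-i}$ are prescribed. The equations with $j=i+1,\dots,\mu$ involve only prescribed digits of $y$. Once $x_i=\alpha$ is chosen, they determine $x_{i+1},\dots,x_\mu$ successively. This defines $x^\alpha$. Likewise the equations with $j=i-1,\dots,1$ involve only prescribed digits of $x$. Once $y_{\mu+1-i}=\beta$ is chosen, they determine $y_{\mu+2-i},\dots,y_\mu$ successively. This defines $y^\beta$. The remaining equation is $\alpha+\beta\equiv b(R)$. For points outside $R$ the value $b(R)$ does not occur in \eqref{net}. This proves (ii).

The construction of $x^\alpha$ reads $b$ only at rectangles of shape $>i$ with $x_i=\alpha$. The construction of $y^\beta$ reads $b$ only at rectangles of shape $<i$ with $y_{\mu+1-i}=\beta$. These four families are disjoint. In each construction, every new digit is a prescribed digit plus the value of $b$ at a rectangle of a shape not yet read, and this rectangle is determined by the earlier digits. So all new digits are independent and uniform, which is (iii).
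\end{proof}

\subsection{Queries in a superposition of nets}

The set $\cb_l$ contains about $2^ll^{d-1}$ boxes. The next proposition tests all planar ones with fewer queries, by a factor of order $l$.

\begin{proposition}\label{pass}
Let $l\in\N_0$ and $\lambda,\phi\in\re$. With $\lesssim2^l(l+1)^{d-2}$ queries one can produce random signs $Y_B$, one for each planar $B\in\cb_l$, such that
\[
\E\,Y_B=\E\cos\big(\lambda Z_B(\bar g)-\phi\big).
\]
\end{proposition}

\begin{proof}
Fix $(\nu_3,\dots,\nu_d)$ with $\mu:=l-1-(\nu_3+\dots+\nu_d)\ge1$, and a box $B'$ of this type in the last $d-2$ variables. (For $d=2$ there is no $B'$.) We treat the boxes $R\times B'$, $R\in\crr_\mu$, simultaneously. Every planar box in $\cb_l$ arises exactly once in this way.

Choose the random corners $a'$ of $B'$ as in Definition \ref{def-Z} and, independently, a uniform point $\xi\in[0,2^{-\mu})^2$. Let $H(x,y)$ be the arithmetic mean of $h_{B'}(a')\,\bar g(x+\xi_1,y+\xi_2,a')$ over the corners $a'$. Put
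\[
F(b):=\frac14\sum_{(x,y)\in\cn(b)}H(x,y).
\]
We take one qubit for each $R\in\crr_\mu$ and prepare the state
\[
2^{-\#\crr_\mu/2}\sum_be^{i\lambda F(b)}\,|b\rangle .
\]
To do so, start with the uniform superposition. For every $y$ and every corner $a'$, compute from $b$ the point $x$ of Lemma \ref{switch} (i), apply the corresponding phase, and undo the computation of $x$. This takes at most $2\cdot2^{d-2}\cdot2^\mu$ queries.

Now measure each qubit in the basis $(|0\rangle\pm e^{-i\phi}|1\rangle)/\sqrt2$, and let $Y_{R\times B'}$ be the sign obtained from the qubit $R$. The reduced state of this qubit is the average, over the other bits of $b$, of the pure states $(|0\rangle+e^{-i\lambda D}|1\rangle)/\sqrt2$. Here, by Lemma \ref{switch} (ii),
\[
D=F(b)\big|_{b(R)=0}-F(b)\big|_{b(R)=1}=\frac14\sum_{\alpha,\beta\in\{0,1\}}(-1)^{\alpha+\beta}H(x^\alpha,y^\beta).
\]
In such a pure state the sign has expectation $\cos(\lambda D-\phi)$. By Lemma \ref{switch} (iii), when $b$, $\xi$ and the corners of $B'$ are random, $D$ has the same distribution as $Z_{R\times B'}(\bar g)$. This gives the formula for $\E\,Y_B$.

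There are at most $(l+1)^{d-2}$ choices of $(\nu_3,\dots,\nu_d)$, and at most $2^{l-\mu}$ boxes $B'$ for each of them. The bound on the number of queries follows.
\end{proof}

One application of Proposition \ref{pass} will be called a \emph{pass} at level $l$. Different passes are independent. The signs obtained in one pass may be dependent, but by \eqref{paley2} this does no harm.

\subsection{Estimation of the means}

In this subsection $u\in(1,2)$ and $P\ge2$ are fixed. For a box $B$ we write $Z=Z_B(\bar g)$ and $\sigma=[Z]_u$. The size of $Z$ is unknown and varies with $B$, while a pass uses the same $\lambda$ for all boxes. We therefore run passes at several scales and select the scale for each box afterwards.

\begin{lemma}\label{mean}
There is a constant $c_0=c_0(u,P)$ such that the following holds for $0<\eta\le1/2$, $\tau>0$ and $J\in\N$.
\begin{enumerate}
\item[\rm(i)] From at most $(J+1)\eta^{-c_0}$ passes at level $l$ one obtains, simultaneously for each planar $B\in\cb_l$, either a number $\tilde c_B$ or the message ``overflow''. If $O_B$ denotes the event of overflow, then
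\[
\big[(\tilde c_B-\E Z)\,(1-\chi_{O_B})\big]_P\le\eta\,(\sigma+\tau),\qquad
\Prob(O_B)^{1/P}\le\eta^{-c_0}\,2^{-J}\,\frac{\sigma+\tau}{\tau}.
\]
\item[\rm(ii)] For any single box $B$, one obtains from $\lesssim\eta^{-c_0}$ queries a number $\tilde c_B$ with $[\tilde c_B-\E Z]_P\le\eta\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} Choice of the scale. Define $\gamma$ by $2(12\gamma)^{1-1/u}=\eta/3$. Let $N=\lceil C(\eta\gamma)^{-2}\rceil$ with a large constant $C=C(P)$, and put $\varrho=\exp(-N\gamma^2/2)$. We may assume
\begin{equation}\label{rho}
\varrho\le2^{-P-1},\qquad2(2\varrho)^{1/P}\le\eta/3.
\end{equation}
For $j\in\N_0$ let $\tau_j=2^j\tau$ and
\[
\pi_j:=\tfrac12\,\E\big(1-\exp(-Z^2/(2\tau_j^2))\big).
\]
The sequence $(\pi_j)$ is non-increasing. Moreover
\begin{equation}\label{pi}
\pi_j\le\frac{\sigma}{2\tau_j},\qquad\E\min(1,Z^2/\tau_j^2)\le6\pi_j .
\end{equation}

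For each $j\le J$ run $N$ passes with $\phi=0$ and $\lambda=\vartheta/\tau_j$, where $\vartheta$ is a fresh standard Gaussian variable each time. In such a pass $Y_B=-1$ has probability $\pi_j$. Let $\hat\pi_j$ be the observed frequency of this event. Let $\hat\jmath\in\{0,\dots,J+1\}$ be a maximizer of
\[
j\mapsto\sum_{i<j}(\hat\pi_i-\gamma).
\]
We declare overflow if $\hat\jmath=J+1$.

Let $j_1$ be the least $j\in\N_0$ with $\pi_j\le\gamma/2$. Let $j_0$ be the least $j\le J$ with $\pi_j\le2\gamma$, and put $j_0=J+1$ if there is none. By \eqref{pi},
\begin{equation}\label{j1}
\tau_{j_1}\le\tau+2\sigma/\gamma .
\end{equation}
If $\hat\jmath=j>j_1$, then $\sum_{j_1\le i<j}(\hat\pi_i-\gamma)\ge0$. If $\hat\jmath=j<j_0$, then $\sum_{j\le i<j_0}(\hat\pi_i-\gamma)\le0$. Hoeffding's inequality therefore yields
\begin{equation}\label{hoeff}
\Prob(\hat\jmath=j)\le\varrho^{\,j-j_1}\quad(j>j_1),\qquad\Prob(\hat\jmath=j)\le\varrho^{\,j_0-j}\quad(j<j_0).
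\end{equation}
In particular $\Prob(O_B)^{1/P}\le\tau_{j_1}/\tau_{J+1}$; this is trivial if $j_1\ge J+1$. Together with \eqref{j1} this is the second estimate in (i). From \eqref{hoeff} and \eqref{rho} we also get
\begin{equation}\label{scale}
[\tau_{\hat\jmath}]_P\le2\tau_{j_1},\qquad\Prob(\hat\jmath<j_0)\le2\varrho .
\end{equation}

{\it Step 2.} The estimator. For each $j\le J$ run $N$ further passes with $\lambda=1/\tau_j$ and $\phi=\pi/2$. Let $S_j$ be $\tau_j$ times the mean of the resulting signs $Y_B$. Then
\[
\E S_j=\tau_j\,\E\sin(Z/\tau_j),\qquad[S_j-\E S_j]_P\le C_P\,\tau_jN^{-1/2}.
\]
If there is no overflow we put $\tilde c_B=S_{\hat\jmath}$. We have $|x-\sin x|\le2|x|\min(1,x^2)$. So H\"older's inequality and \eqref{pi} give
\[
|\E S_j-\E Z|\le2\sigma\min(1,6\pi_j)^{1-1/u}.
\]
The right-hand side is at most $\eta\sigma/3$ for $j_0\le j\le J$, and it is always at most $2\sigma$. The $S_j$ are independent of $\hat\jmath$. Hence \eqref{scale} implies
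\[
\big[(\tilde c_B-\E Z)(1-\chi_{O_B})\big]_P\le\frac{\eta\sigma}3+2\sigma(2\varrho)^{1/P}+2C_P\,\tau_{j_1}N^{-1/2}.
\]
By \eqref{rho}, \eqref{j1} and the choice of $N$, this is at most $\eta(\sigma+\tau)$. We have used $2N(J+1)$ passes, whose parameters do not depend on $B$. Both $N$ and $1/\gamma$ are bounded by a fixed power of $1/\eta$. This proves (i).

{\it Step 3.} Proof of (ii). One sample of $Z$ costs at most $2^d$ queries. By the von Bahr--Esseen inequality \cite{BE}, the mean $S$ of $N'$ independent samples satisfies $[S-\E Z]_u\le\Delta:=4\sigma(N')^{1/u-1}$. Let $k=\lceil P\rceil$, and let $\tilde c_B$ be the median of $2k+1$ independent copies of $S$. Then
\[
\Prob(|\tilde c_B-\E Z|>x)\le2^{2k+1}(\Delta/x)^{u(k+1)},\qquad x>0.
\]
Since $u(k+1)>P$, it follows that $[\tilde c_B-\E Z]_P\lesssim\Delta$. It suffices to take for $N'$ a large fixed power of $1/\eta$.
\end{proof}

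\subsection{The result for one refinement step}

For the upper bounds it is enough to consider the following two cases.
\begin{enumerate}
\item[(B)] $K$ is the unit ball of $S^t_{p,\theta}B$, with $2\le q<p$ and $\theta>2$. We put $\Lambda_m=1$.
\item[(H)] $K$ is the unit ball of $S^t_pH$, with $q=p$. We put $\theta=2$ and $\Lambda_m=\log(m+2)$.
\end{enumerate}
In both cases let $P=\max(q,2)$, fix $1<u<\min(q,2)$, and put
\begin{equation}\label{eps}
\varepsilon_m:=2^{-mt}(m+1)^{(d-1)(\frac12-\frac1\theta)},\qquad m\in\N_0.
\end{equation}
Fix a constant $A_0$ with $\|f\|_q\le A_0$ for all $f\in K$. For $g\in2K$ we have
\begin{equation}\label{G1}
G_k(g;q,2)\lesssim\varepsilon_k .
\end{equation}
In case (H) this follows from the definition of the norm. In case (B) it follows from the inequalities of Minkowski and H\"older. In case (B) we also fix $\kappa\in(1,2]$ with $\kappa q\le p$ and $2\kappa\le\theta$. The same two inequalities give
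\begin{equation}\label{G2}
G_k(g;\kappa q,2\kappa)\lesssim2^{-kt}(k+1)^{(d-1)(\frac1{2\kappa}-\frac1\theta)}.
\end{equation}

\begin{proposition}\label{step}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. Let $m\in\N_0$ and $f_*\in K$, and let $\zeta$ in \eqref{round} be small enough in terms of $m$ and $\delta$. Then there is a procedure with at most
\[
C_\delta\,2^m(m+1)^{d-2}\Lambda_m
\]
queries whose output $\tilde f$ satisfies $\Prob(\|f-\tilde f\|_q\le\delta\varepsilon_m)\ge3/4$ for every $f\in K$ with $\|f-f_*\|_q\le A_0\varepsilon_m$.
\end{proposition}

\begin{proof}
Write $\sigma_B=\sigma_B(g)$, $\sigma_{B,k}=\sigma_{B,k}(g)$ and $\Omega_l=\|(\sigma_B)_B\|_{l;q,2}$.

{\it Step 1.} Truncation of the Haar series. By (a) and \eqref{G1},
\begin{equation}\label{G3}
G_k(g;q,2)\lesssim\min(\varepsilon_m,\varepsilon_k)\lesssim2^{-\frac t2(k-m)_+}\varepsilon_m .
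\end{equation}
We sum the estimate of Lemma \ref{layers} over $k$. With $\alpha=\min(1/2,t/4)$ this gives
\[
\Omega_l\lesssim(1+m-l)^{d+1}\varepsilon_m\quad(l\le m),\qquad
\Omega_l\lesssim2^{-\alpha(l-m)}\varepsilon_m\quad(l>m).
\]
By \eqref{paley} there is $L\ge m$, with $L-m$ depending only on $\delta$ and the fixed parameters, such that
\begin{equation}\label{tail}
\Big\|\sum_{l>L}\sum_{B\in\cb_l}c_B(g)h_B\Big\|_q\le\frac\delta2\,\varepsilon_m .
\end{equation}
From now on the implied constants may depend on $\delta$. Let $\eta\in(0,1/2]$ be a constant which will be fixed in Step 5. Dependence on $\eta$ is indicated by $\lesssim_\eta$. For $0\le l\le L$ put
\[
i:=L-l+1,\qquad\eta_l:=\eta\,i^{-d-3},\qquad\tau:=\varepsilon_m(m+1)^{-(d-1)/2}.
\]
Then
\begin{equation}\label{omega}
\big\|(\sigma_B+\tau)_B\big\|_{l;q,2}\le\Omega_l+\tau(l+1)^{(d-1)/2}\lesssim i^{d+1}\varepsilon_m .
\end{equation}
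We require $\zeta\le\eta_0\tau$. Then $|Z_B(\bar g)-Z_B(g)|\le\eta_l\tau$ for all $B\in\cb_l$, $l\le L$.

{\it Step 2.} The procedure. At each level $l\le L$ we apply Lemma \ref{mean} (i) with the parameters $\eta_l$, $\tau$ and a number $J_l$ specified below. To the non-planar boxes we apply Lemma \ref{mean} (ii) with $\eta_l$. A planar box with overflow is treated as follows. In case (H) we estimate its coefficient afresh by Lemma \ref{mean} (ii). In case (B) we put $\tilde c_B=0$. The output is
\[
\tilde f:=f_*+\sum_{l\le L}\sum_{B\in\cb_l}\tilde c_B\,h_B .
\]
Apart from the treatment of overflows, the number of queries is
\begin{equation}\label{cost}
\lesssim\ \sum_{l\le L}(J_l+1)\,\eta_l^{-c_0}\,2^l(l+1)^{d-2}.
\end{equation}
Let $E_B=\tilde c_B-c_B(g)$, except that in case (B) we put $E_B=0$ on the event $O_B$. By Lemma \ref{mean} and the choice of $\zeta$ we have $[E_B]_P\lesssim\eta_l(\sigma_B+\tau)$. Thus \eqref{paley2} and \eqref{omega} give
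\begin{equation}\label{err1}
\E\,\Big\|\sum_{B\in\cb_l}E_Bh_B\Big\|_q\lesssim\eta\,i^{-2}\varepsilon_m .
\end{equation}
Furthermore, with $T_l:=\eta_l^{c_0}2^{J_l}$,
\begin{equation}\label{over}
\Prob(O_B)\le\Prob(O_B)^{1/P}\le\min\Big(1,\frac{\sigma_B+2\tau}{T_l\,\tau}\Big).
\end{equation}
Here $O_B$ is understood to be empty for non-planar boxes.

{\it Step 3.} Overflows in case (H). Take $J_l=\lceil\log(m+2)\rceil$. Since $2^l\lesssim2^{m-i}$, the sum \eqref{cost} is $\lesssim_\eta2^m(m+1)^{d-2}\Lambda_m$. By the Cauchy--Schwarz inequality and \eqref{omega},
\[
\sum_{B\in\cb_l}(\sigma_B+\tau)\le2^l(l+1)^{(d-1)/2}\big\|(\sigma_B+\tau)_B\big\|_{l;1,2}\lesssim2^l\,i^{d+1}(m+1)^{d-1}\tau .
\]
So, by \eqref{over}, the expected number of queries spent on overflows is
\[
\lesssim\sum_{l\le L}\eta_l^{-2c_0}\,2^{-J_l}\,2^l\,i^{d+1}(m+1)^{d-1}\lesssim_\eta2^m(m+1)^{d-2}.
\]
We stop the procedure, with output $f_*$, if the overflows require more than $8$ times this bound. This happens with probability at most $1/8$. The number of queries is now bounded as asserted for every input.

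{\it Step 4.} Overflows in case (B). Here overflows cost no queries, but they cause the errors $c_B(g)\chi_{O_B}$. Let $j=\lceil2\log(1/\eta_l)\rceil$ and
\[
\sigma_B':=\sum_{k\ge l-j}\sigma_{B,k},\qquad\sigma_B'':=\sum_{k<l-j}\sigma_{B,k}.
\]
We have $\sigma_B\le2\sigma_B'$ or $\sigma_B\le2\sigma_B''$, and $\min(1,x)\le x^{\kappa-1}$ for $x\ge0$. Therefore \eqref{over} yields
\begin{equation}\label{three}
\big[c_B(g)\chi_{O_B}\big]_P\le\frac{2\sigma_B}{T_l}+\sigma_B\min\Big(1,\frac{\sigma_B}{T_l\tau}\Big)
\le\frac{2\sigma_B}{T_l}+2\sigma_B''+(T_l\tau)^{1-\kappa}(2\sigma_B')^\kappa .
\end{equation}
By Lemma \ref{layers} and \eqref{G3},
\[
\big\|(\sigma_B'')_B\big\|_{l;q,2}\lesssim2^{-j/2}\varepsilon_m\le\eta_l\,\varepsilon_m .
\]
Next we use Lemma \ref{layers} together with \eqref{G2}. Note that $2^{-lt}\le2^{it}2^{-mt}$ and $\tau=2^{-mt}(m+1)^{-(d-1)/\theta}$. With a constant $c_1=c_1(d,t)$ we obtain
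\[
\big\|(\sigma_B')_B\big\|_{l;\kappa q,2\kappa}\lesssim2^{c_1(i+j)}\,\tau\,(m+1)^{\frac{d-1}{2\kappa}} .
\]
Raising this to the power $\kappa$ gives
\[
\big\|\big((\sigma_B')^\kappa\big)_B\big\|_{l;q,2}\lesssim2^{\kappa c_1(i+j)}\,\tau^{\kappa-1}\varepsilon_m .
\]
Let $J_l$ be the least positive integer for which $T_l\ge1/\eta_l$ and $T_l^{1-\kappa}2^{\kappa c_1(i+j)}\le\eta_l$. Then $J_l\lesssim_\eta i$, so that the sum \eqref{cost} is $\lesssim_\eta2^m(m+1)^{d-2}$. Inserting the above estimates and \eqref{omega} into \eqref{three}, and using \eqref{paley2}, we find
\begin{equation}\label{err2}
\E\,\Big\|\sum_{B\in\cb_l}c_B(g)\chi_{O_B}h_B\Big\|_q\lesssim\eta\,i^{-2}\varepsilon_m .
\end{equation}

{\it Step 5.} Conclusion. Sum \eqref{err1}, and in case (B) also \eqref{err2}, over $l\le L$. Without the stopping rule of Step 3, the expected $L_q$-norm of the error made on these levels is $\lesssim\eta\varepsilon_m$. We fix $\eta$ so small that it is at most $\delta\varepsilon_m/16$. By Markov's inequality this error exceeds $\delta\varepsilon_m/2$ with probability at most $1/8$. The stopping rule adds at most $1/8$ to the probability of failure. In view of \eqref{tail}, the proposition follows.
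\end{proof}

\section{Proofs}\label{sec-proof}

A query may read a function value with arbitrary precision. On a finite family of smooth functions a single value could therefore identify the input. To apply Lemma \ref{count} we need a large separated family whose members have a short local description. We use splines. As before, $\varepsilon_m$ is given by \eqref{eps}, with $\theta=2$ for Sobolev spaces.

\begin{lemma}\label{packing}
Let $K$ be the unit ball of one of the spaces in Theorems \ref{main1} and \ref{main2}. There are $\rho\in\N$ and $c,C>0$ such that, for every positive multiple $m$ of $\rho$, there is a set $\Gamma\subset K$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $\log\#\Gamma\ge c\,2^mm^{d-1}$;
\item[\rm(ii)] $\|f-f'\|_1\ge c\,\varepsilon_m$ for different $f,f'\in\Gamma$;
\item[\rm(iii)] for the partition into dyadic cubes of side length $2^{-m-\rho}$, the number $W$ in Lemma \ref{count} is at most $2^{Cm}$.
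\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} Construction. Fix integers $r\ge t+2$ and $\rho$ with $2^\rho\ge2r+2$. Let $N_r$ be the cardinal B-spline of degree $r$ with support $[0,r+1]$, and put
\[
\psi(x):=\sum_{j=0}^{r+1}(-1)^j\binom{r+1}{j}N_r(2^\rho x-j).
\]
This is a non-zero function in $C^{r-1}(\re)$, supported in $[0,1]$. It is a polynomial of degree at most $r$ on each dyadic interval of length $2^{-\rho}$, and it is orthogonal to all polynomials of degree at most $r$. Consequently the functions $\psi(2^jx-k)$, with $j\in\rho\N_0$ and $0\le k<2^j$, are mutually orthogonal.

Let $\mathcal V$ be the set of all $\nu\in(\rho\N_0)^d$ with $|\nu|=m$, and let $V=\#\mathcal V\asymp m^{d-1}$. For a vector $\omega=(\omega_{\nu,k})$ of $2^mV$ signs define
\[
f_{\omega,\nu}(x):=\sum_{0\le k_i<2^{\nu_i}}\omega_{\nu,k}\prod_{i=1}^d\psi(2^{\nu_i}x_i-k_i),\qquad f_\omega:=\sum_{\nu\in\mathcal V}f_{\omega,\nu}.
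\]

{\it Step 2.} Norm estimates. The terms of $f_{\omega,\nu}$ have disjoint supports. In a direction with $s_i>\nu_i$ we use that $\psi$ has $r-1$ bounded derivatives. In a direction with $s_i\le\nu_i$ we use that $\psi$ is the derivative of a bounded function supported in $[0,1]$. This gives
\[
\|\delta_sf_{\omega,\nu}\|_\infty\lesssim\prod_{i=1}^d2^{-(r-1)(s_i-\nu_i)_+-(\nu_i-s_i)_+}.
\]
Hence $2^{t'|s|}\|\delta_sf_{\omega,\nu}\|_\infty\lesssim2^{t'm}2^{-|s-\nu|}$ for $t'\in\{0,t\}$. By Young's inequality on $\zz^d$,
\[
\big\|\big(2^{t'|s|}\|\delta_sf_\omega\|_\infty\big)_s\big\|_{\ell_w}\lesssim2^{t'm}V^{1/w},\qquad1\le w\le\infty .
\]
Taking $t'=t$ and $w=\theta$, we see that $c'2^{-mt}V^{-1/\theta}f_\omega\in K$ for a constant $c'>0$. This holds for both scales of spaces. Taking $t'=0$ and $w=2$, and using (a), we get $\|f_\omega\|_4\lesssim V^{1/2}$.

{\it Step 3.} Separation. By the Gilbert--Varshamov bound there are at least $\exp(2^mV/8)$ sign vectors, any two of which differ in at least a quarter of the positions. Let $h$ be the difference of two of the corresponding functions $f_\omega$. Orthogonality gives $\|h\|_2\gtrsim V^{1/2}$. Since $\|h\|_2\le\|h\|_1^{1/3}\|h\|_4^{2/3}$, we conclude that $\|h\|_1\gtrsim V^{1/2}$. Let $\Gamma$ consist of the corresponding functions $c'2^{-mt}V^{-1/\theta}f_\omega$. Then (i) and (ii) hold.

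{\it Step 4.} Local description. On a dyadic cube of side length $2^{-m-\rho}$ we use the rescaled coordinates $y\in[0,1)^d$. The function $r!\,N_r$ is an integer combination of the truncated powers $(x-j)_+^r$, $j\in\zz$. Hence $f_\omega$ is a polynomial in $y$ of degree at most $r$ in each variable, with coefficients in $(r!\,2^{rm})^{-d}\zz$. The coefficients are $\lesssim V$ in modulus, because $\|f_\omega\|_\infty\lesssim V$. So there are at most $2^{O(m)}$ possible restrictions to each of the $2^{d(m+\rho)}$ cubes. This proves (iii).
\end{proof}

\noindent
{\bf Proof of Theorems \ref{main1} and \ref{main2}.}
{\it Step 1.} Estimate from below. Let $m$ be a positive multiple of $\rho$, and suppose that $\eq_n<c\,\varepsilon_m/2$, with $c$ from Lemma \ref{packing}. Since $\|\cdot\|_q\ge\|\cdot\|_1$, Lemmas \ref{count} and \ref{packing} give
\[
c\,2^mm^{d-1}\le Cnm+1 .
\]
We choose the least $m$ for which this inequality fails. Then $m\asymp\log n$ and $2^m\asymp n(\log n)^{2-d}$. Therefore
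\[
\eq_n\gtrsim\varepsilon_m\asymp n^{-t}(\log n)^{(d-2)t+(d-1)(\frac12-\frac1\theta)} .
\]
This is the lower bound in both theorems.

{\it Step 2.} Estimate from above. The norm of $L_q$ increases with $q$, so we may assume that we are in case (B) or in case (H). Let $M\in\N$ and $\delta=A_02^{-t}/3$. Choose $\zeta$ so small that Proposition \ref{step} applies for all $m<M$. We construct random functions $f_0,\dots,f_M\in K$ with the aim that
\begin{equation}\label{inv}
\|f-f_m\|_q\le A_0\,\varepsilon_m .
\end{equation}
For $m=0$ this holds with $f_0=0$.

Given $f_m$, run the procedure of Proposition \ref{step} with $f_*=f_m$ independently $8(M-m+2)$ times. Fix in advance a finite $\delta\varepsilon_m$-net $K_m\subset K$ of $K$ in $L_q$. Let $f_{m+1}$ be an element of $K_m$ which is within $2\delta\varepsilon_m$ of more than half of the outputs. If there is no such element, let $f_{m+1}=0$.

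Suppose that \eqref{inv} holds for $m$. By Hoeffding's inequality, with probability at least $1-e^{-(M-m+2)}$ more than half of the outputs are within $\delta\varepsilon_m$ of $f$. In this event a point of $K_m$ nearest to $f$ qualifies. Moreover, every qualifying point is within $3\delta\varepsilon_m\le A_0\varepsilon_{m+1}$ of $f$. So \eqref{inv} holds for $m+1$. Since $\sum_{m<M}e^{-(M-m+2)}<1/4$, we have $\|f-f_M\|_q\le A_0\varepsilon_M$ with probability at least $3/4$.

The total number of queries is
\[
\lesssim\sum_{m<M}(M-m+2)\,2^m(m+1)^{d-2}\Lambda_m\ \lesssim\ 2^MM^{d-2}\Lambda_M .
\]
The procedure uses one fixed query and has finitely many possible outputs. By Lemma \ref{hybrid} it can be replaced by an algorithm in the sense of Section \ref{sec-intro}. For large $n$ we take the largest $M$ for which the above bound on the number of queries does not exceed $n$. Then $M\asymp\log n$ and $2^M\asymp n(\log n)^{2-d}\Lambda_M^{-1}$. Hence
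\[
\eq_n\lesssim\varepsilon_M\asymp n^{-t}(\log n)^{(d-2)t+(d-1)(\frac12-\frac1\theta)}\Lambda_M^t .
\]
We have $\Lambda_M=1$ in case (B) and $\Lambda_M\asymp\log\log n$ in case (H). For the finitely many remaining $n$ we use $\eq_n\le A_0$. This proves both upper bounds. \qed

\end{document}
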